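\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title{Long prime chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is an infinite sequence of primes with
$p_{k+1}\equiv1\pmod{p_k}$ and $\log\log p_k\ll\sqrt{k\log k}$.
Consequently the Pratt tree of a prime $p$ has height
$\gg(\log\log p)^2/\log\log\log p$ infinitely often, which answers a
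question of Ford, Konyagin and Luca in a quantitative form.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{prime chain} is a sequence of primes $p_1,p_2,\ldots$ with
$p_{k+1}\equiv1\pmod{p_k}$ for each $k$. Let $H(p)$ be the length of the
longest chain ending at $p$, that is, the height of the Pratt tree of $p$.
Write $\log_j$ for the $j$-th iterate of the logarithm. Taking the least
available prime at each step gives the chain $2,3,7,29,59,709,\ldots$, which
satisfies $\log_2p_k\ll k$ by Linnik's theorem. Hence $H(p)\gg\log_2p$
infinitely often. Ford, Konyagin and Luca \cite[\S1.3]{FKL} raised the problem
of going beyond this order of magnitude.

\begin{prob}\label{prob}
Is there a sequence of primes along which $H(p)/\log_2p\to\infty$?
\end{prob}

They proved that $\limsup H(p)/\log_2p\ge1/\log(1/\theta)$ if the primes have
level of distribution $\theta$, so that the Elliott--Halberstam conjecture
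gives a positive answer. Erd\H os \cite{Bloom} asked for much more, namely an
infinite chain with $\log p_k\le k(\log k)^{1+o(1)}$. We do not reach that
bound, and his question remains open. Our main result solves
Problem~\ref{prob} and nearly squares the lower bound above.

\begin{thm}\label{thm1}
There is an infinite prime chain with $\log_2p_k\ll\sqrt{k\log k}$ for
$k\ge2$. In particular, $H(p)\gg(\log_2p)^2/\log_3p$ for infinitely many $p$.
\end{thm}

Chains of this length can even be found between $\sqrt x$ and $x$.

\begin{thm}\label{thm2}
There is a constant $\delta>0$ with the following property. If $x$ is large
and $1\le k\le\delta(\log_2x)^2/\log_3x$, then the primes $p\le x$ which end a
chain $p_1,\ldots,p_k$ with $p_1\ge\sqrt x$ have reciprocal sum at least
$(\delta/k)^k$.
\end{thm}

For comparison, the heuristic that $q$ divides $p-1$ with probability $1/q$
gives $(\log2)^k/k!$ for the sum of $1/p_k$ over all such chains.

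One input to the proofs is recent. It is the following theorem from the
preprint \cite{QRH}.

\begin{thmA}
No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\end{thmA}

{\bf Notation.} The letters $p,c,c'$ denote primes. We write $n\sim N$ for
$N<n\le2N$, and $e(t)=e^{2\pi it}$. The functions
$\Lambda,\mu,\phi,\tau,\tau_3,\Omega$ have their usual meanings, and the norm
of a matrix is its $\ell^2$ operator norm. Implied constants are absolute.
Given a large number $L$, put
\begin{gather*}
\ell=\log L,\qquad \kappa=L^{1/10},\qquad w=\exp(L^{1/20}),\\
T=\exp(L^{3/20}),\qquad C_0=\exp(L^{1/5}),\qquad W=\exp(L^{1/4}).
\end{gather*}
Let $\cP$ be the set of primes in $(w,\exp(L^{1/10})]$, and let $\cN$ be the
set of positive integers with all prime factors in $\cP$. Finally, let
\[
\lambda=\sum_{p\in\cP}\frac1p=\frac{\ell}{20}+o(1),\qquad
\fS(n)=\prod_{p\mid n}\frac p{p-1}\prod_{p\nmid n}\Big(1-\frac1{(p-1)^2}\Big).
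\]

\medskip

We build chains one link at a time, as in the proof of
\cite[Theorem 3(b)]{FKL}. The set of available endpoints thins out at each
step, and we can continue only while it is larger than the exceptional set in
our estimate for primes in progressions. We use the following estimate.

\begin{thm}\label{thm3}
Suppose that $L$ is large, $1\le J\le\ell$, $B\ge1$, $C_0\le C\le C_0^2$ and
$e^L\le X\le e^{3L}$. Let $\cB=\{b\in\cN:b\sim B,\ \Omega(b)=J\}$, let $\cC$
be the set of primes $c\sim C$, and put $x=BCX$. Then
\[
\sum_{h\sim X}\Big|\sum_{b\in\cB}\sum_{c\in\cC}
\big(\Lambda(bch+1)-\fS(bch)\big)\Big|\ll xL^{O(1)-J/40}.
\]
\end{thm}

The closest earlier result is due to Hughes \cite[Theorem 12]{Hughes}, who
saves any fixed power of $L$ using multipliers with a fixed number of prime
factors. His work, like \cite{LWW} and \cite{Lichtman}, develops the
determinant method by which OpenAI \cite{PD} proved the Poisson--Dirichlet law
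for $p-1$. A saving of that size should already suffice for
Problem~\ref{prob} without a rate, although we have not seen this recorded.
Theorems \ref{thm1} and \ref{thm2} need sets of primes of density
$\exp(-\eta\ell^2)$ with $\eta>0$ fixed, which we reach by taking
$J\asymp\ell$.

From \cite{PD} we take the passage to a determinant equation and the idea of
padding it with a common factor. The use of high traces in such problems goes
back to Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte \cite{Pilatte}. The new
step is to use the large prime $c$ to exhibit the relevant matrix as a random
submatrix of a larger one. Its norm can then be bounded, uniformly in $J$, in
the manner of Rudelson and Vershynin \cite{RV} and Tropp \cite{Tropp}. No
estimate from \cite{Hughes,Lichtman,LWW,PD} is assumed.

We deduce Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec2}.
Section \ref{sec3} reduces Theorem \ref{thm3} to a variance estimate, which is
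established in Section \ref{sec4}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec2}

For a set $Q$ of integers, write $\rho(Q)=\sum_{q\in Q}1/q$. The following
lemma adds one link.

\begin{lem}\label{link}
There is a constant $\delta_0\in(0,1)$ such that the following holds for large
$y=e^L$ and $\ell^{-3}\le\eps\le1/3$. Let $Q$ be a set of primes in $[y,y^2]$
with $\rho(Q)\ge\exp(-\ell^2/2000)$. Let $Q'$ be the set of primes $p$ such
that $p\equiv1\pmod q$ and $y^{\eps/4}<p/q\le y^\eps$ for some $q\in Q$. Then
$\rho(Q')\ge\delta_0\eps\rho(Q)$.
\end{lem}

\begin{proof}
Let $\cB^*=\{b\in\cN:\lambda/2\le\Omega(b)\le2\lambda\}$. Let $\cC^*$ be the
set of primes in $(C_0,2^jC_0]$, where $j$ is maximal with $2^j\le C_0$. Let
$\cE$ be the set of even $d\in(y^{\eps/4},y^{\eps/2}]$ with no prime factor in
$\cP\cup\cC^*$. With weights proportional to $1/b$ on $\cN$, the function
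$\Omega(b)$ has mean and variance $\lambda+o(1)$. Chebyshev's inequality,
Mertens' theorem and the fundamental lemma of the sieve therefore give
\[
\rho(\cB^*)\gg e^\lambda,\qquad\rho(\cC^*)\asymp1,\qquad
\rho(\cE)\gg\eps Le^{-\lambda}.
\]

Consider the numbers $n=bcdq$ with $b\in\cB^*$, $c\in\cC^*$, $d\in\cE$,
$q\in Q$. Since $bc\le C_0^3$, we have $bcd+1\le y^\eps$. Thus $q$ is the
largest prime factor of $n$, and $n$ determines all four factors. If $n+1$ is
prime, it lies in $Q'$.

Fix $J=\Omega(b)$ and place $b$, $c$ and $h=dq$ in dyadic ranges. There are
$L^{O(1)}$ cases, and in each of them $x<n\le8x$. Apply Theorem \ref{thm3} in
each case, divide by $x$ and sum. As $\fS(n)\ge1$ for even $n$, we obtain
\[
\sum_n\frac{\Lambda(n+1)}n\ge
\frac18\rho(\cB^*)\rho(\cC^*)\rho(\cE)\rho(Q)-L^{O(1)-\lambda/80}.
\]
The first term is $\gg\eps L\rho(Q)$. The second is
$\exp(-\ell^2/1600+O(\ell))$, which is negligible in comparison. Proper prime
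powers contribute $O(y^{-1/3})$ to the left side, and $\log(n+1)\le3L$. The
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $F(k)=100\sqrt{k\log k}$ and $\eps_k=10(F(k+1)-F(k))$. Let $k_0$ be large,
so that $k^{-1/2}\le\eps_k\le1/3$ for $k\ge k_0$. We construct sets of primes
$Q_k$ for $k\ge k_0$ such that, with $y_k=\min Q_k$,
\[
Q_k\subseteq[y_k,y_k^2],\qquad\rho(Q_k)\ge k^{-k},\qquad
F(k)\le\log_2q\le10F(k)\quad(q\in Q_k).
\]
Let $Q_{k_0}$ consist of all primes in $[y,y^2]$, where $\log_2y=F(k_0)$.

Given $Q_k$, apply Lemma \ref{link} with $y=y_k$ and $\eps=\eps_k$. This is
allowed because $\ell\ge F(k)$. The resulting set lies in $[y_k,y_k^3]$. Cut
it at $y_k^2$ and let $Q_{k+1}$ be the part with the larger reciprocal sum.
Then $Q_{k+1}\subseteq[y_{k+1},y_{k+1}^2]$ and
\[
\rho(Q_{k+1})\ge\tfrac12\delta_0\eps_kk^{-k}\ge(k+1)^{-k-1}.
\]
Each $p\in Q_{k+1}$ is $1$ modulo some $q\in Q_k$ with
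$q^{1+\eps_k/8}<p\le q^{1+\eps_k}$. Hence
$\eps_k/10\le\log_2p-\log_2q\le\eps_k$, which completes the induction.

The sets $Q_k$ are finite and nonempty, and every element of $Q_{k+1}$ has a
predecessor in $Q_k$. By K\"onig's lemma there is an infinite chain with one
term in each $Q_k$. Renumbering it proves the first assertion, and the second
follows from $H(p_k)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $y=\sqrt x$ and $\eps=1/(3k)$. Let $Q_1$ be the set of primes in
$[y,y^{3/2}]$, and put $Q_{j+1}=Q_j'$. If $\delta$ is small enough, then
Lemma \ref{link} shows by induction that, for $j\le k$, we have
$Q_j\subseteq[y,y^{3/2+(j-1)\eps}]\subseteq[y,x]$ and
\[
\rho(Q_j)\ge\frac13\Big(\frac{\delta_0}{3k}\Big)^{j-1}
\ge(\delta/k)^k\ge\exp(-\ell^2/2000).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec3}

We may assume that $\cB$ is nonempty. Then $B\le\exp(\ell L^{1/10})$, and
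\begin{equation}\label{sizes}
L\kappa^J=w^{o(1)},\quad B=T^{o(1)},\quad T=C^{o(1)},\quad
C=W^{o(1)},\quad W=x^{o(1)}.
\end{equation}
We use these relations freely. Theorem A enters only through the next lemma.

\begin{lem}\label{standard}
Let $y\ge2$, $t\in\mathbb R$, $j\in\Z$, and let $\chi$ be a character modulo
$q$. Then
\begin{gather}
\sum_{n\le y,\ n\equiv j\,(q)}\mu(n)\ll qy^{9/10},\label{mu}\\
\sum_{n\le y}\Lambda(n)\chi(n)n^{it}=1_{\chi=\chi_0}\frac{y^{1+it}}{1+it}
+O\big(y^{9/10}\log^2(q(|t|+2))\big).\label{primes}
\end{gather}
Also, for positive integers $n,k\le y^{20}$,
\begin{equation}\label{sing}
\sum_{\substack{d\le y\\(d,n)=1}}\frac{\mu(d)}{\phi(dk)}
\ll\frac{y^{-1/10}}{\phi(k)},\qquad
\sum_{\substack{d\le y\\(d,n)=1}}\frac{\mu(d)\log d}{\phi(d)}
=-\fS(n)+O(y^{-1/10}).
\end{equation}
\end{lem}

\begin{proof}
These are the usual consequences of a zero-free half-plane; compare
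\cite[Chapter 5]{IK}. The explicit formula gives \eqref{primes}. For each
fixed $\eps>0$, Theorem A implies $1/L(s,\chi)\ll_\eps(q(|s|+2))^\eps$ in
$\Re s\ge8/9$, and Perron's formula gives \eqref{mu}. For \eqref{sing}, write
\[
\sum_{(d,n)=1}\frac{\mu(d)\phi(k)}{\phi(dk)d^s}=\frac{G(s)}{\zeta(1+s)}.
\]
The Euler product $G(s)$ is holomorphic and $\ll_\eps(nk)^\eps$ in
$\Re s\ge-1/9$, and $G(0)=\fS(n)$ when $k=1$. Apply Perron's formula to this
series and to its derivative, and move the contour to $\Re s=-1/9$.
\end{proof}

The main ingredient is the following variance estimate.

\begin{lem}\label{variance}
Suppose that $x^{1/10}\le M\le N$ and $MN\asymp x$. Let
$\alpha_m,\beta_n\in[-1,1]$ be supported on $m\sim M$ and $n\sim N$. Assume
that $\gamma=\alpha*\beta$ satisfies
\begin{equation}\label{hyp}
\sum_{k\le y,\ k\equiv j\,(q)}\gamma(k)\ll x/C
\end{equation}
for all $y$, all $j$ and all $q\le T$. Then
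\[
\sum_{h\ge1}\Big|\sum_{b\in\cB}\sum_{c\in\cC}\gamma(bch+1)\Big|^2
\ll xBC\kappa^{-J/2}L^{O(1)}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm3}]
The sum to be estimated is $\sum_nF(n)(\Lambda(n+1)-\fS(n))$, where
$F(n)=\sum_{bch=n}\epsilon_h$ for suitable signs $\epsilon_h$, with $b\in\cB$,
$c\in\cC$, $h\sim X$. Thus $|F|\le\tau_3$, and $F$ is supported on $(x,8x]$.
Put $V=x^{1/10}$. At integers larger than $V$, Vaughan's identity reads
\begin{equation}\label{vaughan}
\Lambda=\mu_{\le V}*\log-\mu_{\le V}*\Lambda_{\le V}*1
+\mu_{>V}*(\Lambda_{>V}*1).
\end{equation}

Divide the last term by $4L$ and split both of its factors dyadically. We get
$O(L^2)$ convolutions $\gamma$ as in Lemma \ref{variance}, with one factor
equal to $\mu$ on its range. By \eqref{mu}, the sum in \eqref{hyp} is
$\ll T^2xV^{-1/10}\ll x/C$. Cauchy's inequality in $h$ and
Lemma~\ref{variance} now show that this term contributes
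$\ll x\kappa^{-J/4}L^{O(1)}$, which is the bound claimed.

For the first two terms we may replace $\log(n+1)$ by $\log n$, at a cost of
$x^{o(1)}$. We claim that, for $F_1=F$ and for $F_1=F\log$,
\begin{equation}\label{typeI}
\sum_{d\le V^2}\Big|\sum_{n\equiv-1\,(d)}F_1(n)
-\frac1{\phi(d)}\sum_{(n,d)=1}F_1(n)\Big|\ll\frac{xL^{O(1)}}T.
\end{equation}
Indeed, $F_1$ is a sum of at most two convolutions $\xi*\eta$, where $\xi$ is
$1_\cC$ or $1_\cC\log$, and $\eta\ll L\tau$ is supported on $[1,4x/C]$.
Passing to primitive characters, we must bound
\[
\sum_{k\le V^2}\frac1{\phi(k)}\sum_{1<q\le V^2}\frac1{\phi(q)}
\sideset{}{^*}\sum_{\chi\bmod q}
\Big|\sum_{(c,k)=1}\xi(c)\chi(c)\Big|\,
\Big|\sum_{(n,k)=1}\eta(n)\chi(n)\Big|.
\]
By \eqref{primes}, the terms with $q\le T$ give $\ll xTC^{-1/10}L^{O(1)}$. For
$T\le Q\le V^2$, the large sieve bounds the terms with $q\sim Q$ by
\[
L^{O(1)}Q^{-1}(Q^2+C)^{1/2}(Q^2+x/C)^{1/2}x^{1/2}\ll xL^{O(1)}/T.
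\]
This proves \eqref{typeI}. Up to an error $O(xL^{O(1)}/T)$, the first two
terms of \eqref{vaughan} therefore contribute
\[
\sum_nF(n)\bigg(\sum_{\substack{d\le V\\(d,n)=1}}
\frac{\mu(d)\log(n/d)}{\phi(d)}
-\sum_{\substack{d,k\le V\\(dk,n)=1}}\frac{\mu(d)\Lambda(k)}{\phi(dk)}\bigg).
\]
By \eqref{sing}, the expression in parentheses is $\fS(n)+O(LV^{-1/10})$.
\end{proof}

\section{Proof of Lemma \ref{variance}}\label{sec4}

Throughout this section $a,b\in\cB$, $c,c'\in\cC$, $m,r\sim M$ and
$n,s\sim N$. Expanding the square gives
\[
\sum_{a,b,c,c'}\sum_h\gamma(ac'h+1)\gamma(bch+1).
\]
Each inner sum is $\ll XL^{O(1)}$, by Cauchy's inequality and Shiu's bound
\cite{Shiu} for $\tau^2$ in a progression. There are $O(JB^2C^2/w)$ quadruples
with $(a,b)>1$ or $c=c'$, so these may be discarded. From now on $(a,b)=1$ and
$c\ne c'$. Then $(bc,ac')=1$, and the equations $mn-1=ac'h$, $rs-1=bch$ have a
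solution $h$ exactly when
\begin{equation}\label{t}
t:=bc(mn-1)-ac'(rs-1)=b\cdot cm\cdot n-a\cdot c'r\cdot s-bc+ac'
\end{equation}
is zero. So we must bound $\sum\alpha_m\beta_s\alpha_r\beta_n1_{t=0}$.

Let $Y=\lfloor C/T^2\rfloor$, and let $\cF$ be the set of rationals in $[0,1)$
with denominator at most $T$. Define even functions on $\Z$ by
\[
K(t)=\frac1Y\max\Big(1-\frac{|t|}Y,0\Big)\sum_{\theta\in\cF}e(\theta t),
\qquad E(t)=1_{t=0}-K(t).
\]
Since $|\cF|\le T^2$, we have
\begin{equation}\label{Kbounds}
K(t)\ll T^4/C,\qquad\sum_t|K(t)|\le T^2.
\end{equation}
The contribution of $K$ is small because of \eqref{hyp}. We shall see that the
contribution of $E$ is small for arbitrary bounded coefficients.

\begin{lem}\label{major}
For fixed $a$ and $b$,
\[
\sum_{c\ne c'}\sum_{k,k'}\gamma(k+1)\gamma(k'+1)K(bck-ac'k')\ll xC/T.
\]
\end{lem}

\begin{proof}
Terms with $c=c'$ vanish unless $bk=ak'$, so they may be added at a cost of
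$O(T^4xL^3)$. The sum then equals
\[
\sum_{\theta\in\cF}\frac1{Y^2}\int S_b(u)\overline{S_a(u)}\,du,\qquad
S_b(u)=\sum_{u<bck\le u+Y}\gamma(k+1)e(\theta bck).
\]
For a sequence $(v_k)$ supported on $k\asymp Z$, with $Y=o(Z)$, one has
\[
\frac1{Y^2}\int\Big|\sum_{u<k\le u+Y}v_k\Big|^2du\ll
\frac1Z\int_{\mathbb R}\Big|\sum_kv_kk^{it}\Big|^2
\min\Big(1,\frac{Z^2}{Y^2t^2}\Big)dt.
\]
(Write $(u,u+Y]$ as the difference of $(u,u+v]$ and $(u+Y,u+v]$, average over
$v\in[2Y,3Y]$, and use Plancherel's theorem for the intervals $(u,(1+\eta)u]$;
see the proof of \cite[Lemma 14]{MR}.) Split $c$ and $k$ into classes modulo
the denominator of $\theta$, and apply Cauchy's inequality and this bound with
$Z=BCx$. Our sum is
\[
\ll\frac{T^6}{BCx}\max\int_{\mathbb R}|\Theta(t)\Xi(t)|^2
\min\Big(1,\frac{x^2T^6}{t^2}\Big)dt.
\]
Here $\Theta(t)=\sum c^{it}$ and $\Xi(t)=\sum\gamma(k+1)k^{it}$ are each
restricted to one class to a modulus $q\le T$, and the maximum is over these
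classes.

For $|t|\le T^{10}$, partial summation and \eqref{hyp} give
$\Xi(t)\ll T^{10}x/C$, so this range contributes $O(T^{30}x^2)$ to the
integral. For $T^{10}<|t|\le x^3$, we have $\Theta(t)\ll CT^{-10}$ by
\eqref{primes}. The mean value theorem for $\Xi$ bounds this range by
$O(C^2T^{-20}\cdot x^2T^3L^3)$, and the range $|t|>x^3$ by $O(C^2T^6L^3)$. The
integral is therefore $\ll C^2x^2T^{-10}$, which suffices.
\end{proof}

After summing over $a,b$, the contribution of $K$ is acceptable. Put
$T_1=T^{10}$. Call a pair $(u,s)$ \emph{bad} if there is a nonzero
$(y_1,y_2)\in\Z^2$ with
\begin{equation}\label{baddef}
|y_2|\le NT_1/C,\qquad|uy_2-sy_1|\le T_1,
\end{equation}
and \emph{good} otherwise.

\begin{lem}\label{bad}
With $t$ as in \eqref{t}, the sum of $|E(t)|$ over the tuples
$(a,b,c,c',m,n,r,s)$ for which $(cm,s)$ or $(c'r,n)$ is bad is
$\ll xT^{O(1)}$.
\end{lem}

\begin{proof}
Write $u=cm$ and $v=c'r$. By symmetry, suppose that $(u,s)$ is bad. Choose
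$(y_1,y_2)$ as in \eqref{baddef} and put $t_0=uy_2-sy_1$. Since $s>T_1$, we may
take $y_2>0$. Then $k=cmy_2$ satisfies $T_1<k\ll xT_1$ and $s\mid k-t_0$. So
the number of bad triples $(c,m,s)$ is at most
\[
\sum_{|t_0|\le T_1}\ \sum_{T_1<k\ll xT_1}\tau_3(k)\tau(k-t_0)\ll xT^{O(1)}.
\]
Fix such a triple, and fix $a$ and $b$.

If $K(t)\ne0$, then $|bun-avs|\le4BC$. With $d=(bu,as)$, this leaves at most
$(8BC/d+1)(d+1)\ll BC+d$ pairs $(v,n)$, and each $v$ has $O(L)$ factorizations
$c'r$. The sum of $d$ over all triples $(c,m,s)$ is $\ll B^2CxL$. By
\eqref{Kbounds}, the total of $|K(t)|$ is $\ll xT^{O(1)}$.

It remains to show that $t=0$ has $\ll T^{O(1)}$ solutions $(c',r,n)$. Put
$t_2=bc-ac'$, so that $0<|t_2|<3BC$. Given $c'$, the number $h\ll X$ is
determined modulo $m$ and modulo $s$. As $(m,s)$ divides $t_2$, it is
determined modulo a number $\gg X$. Hence each $c'$ gives $O(1)$ solutions.

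To count the $c'$, put $t_1=bny_1-avy_2$. From $bun-avs=t_2$ we get
\[
st_1=t_2y_2-bnt_0,\qquad ut_1=t_2y_1-avt_0.
\]
The first identity shows that $t_1\ll BT_1$. If $t_0=0$, it also shows that
$t_1$ determines $t_2$, and hence $c'$. If $t_0\ne0$, reduce the second
identity modulo $c'$ to get $c'\mid mt_1-by_1$. This integer is nonzero, since
otherwise $bt_0=m(bcy_2-st_1)$, whereas $0<|bt_0|<m$. So each $t_1$ allows
$O(L)$ values of $c'$.
\end{proof}

Now split $\cC$ at random into two sets $\cC_1,\cC_2$. A given pair $c\ne c'$
lies in $\cC_1\times\cC_2$ with probability $1/4$. It is therefore enough to
prove, for every fixed splitting, that
\begin{equation}\label{goal}
S:=\sum\alpha_m\beta_s\alpha_r\beta_nE(t)\ll xBC\kappa^{-J/2}L^{O(1)},
\end{equation}
where $(a,b)=1$, $c\in\cC_1$, $c'\in\cC_2$, and both $(cm,s)$ and $(c'r,n)$
are good.

We shall multiply $a$ and $b$ by a common factor $D$. The next lemma supplies
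a set of $D$ for which the products $Db$ often coincide.

\begin{lem}\label{pad}
There are $D_0\le W^{o(1)}$ and a nonempty set
$\cD\subseteq\cN\cap(D_0,2D_0]$ such that $\cU=\{Db:D\in\cD,\ b\in\cB\}$
satisfies $|\cU|\le4LB\kappa^{-J}|\cD|$, and each $U\in\cU$ has at most
$\Delta:=L\kappa^J$ divisors in $\cB$.
\end{lem}

\begin{proof}
Give $D\in\cN$ the weight $\kappa^{\Omega(D)}/D$, and let $Z$ be the total
weight. The weighted mean of $\Omega$ is
$\sum_{p\in\cP}\kappa/(p-\kappa)\le2\kappa\lambda$. So the $D$ with
$\Omega(D)\le4\kappa\lambda$ carry at least half of the weight, and they
satisfy $\log D\le\ell L^{1/5}$. Sort them by the value $I$ of $\Omega(D)$ and
by dyadic size. There are at most $L/2$ classes, so some class $\cD$ has weight
at least $Z/L$. The weight of $\cU$ is at most $Z$. Thus
\[
\frac{\kappa^{I+J}|\cU|}{4BD_0}\le Z\le\frac{L\kappa^I|\cD|}{D_0}.
\]
The number of divisors of $U$ in $\cB$ is at most
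\[
\binom{I+J}J\le\kappa^J(1+1/\kappa)^{I+J}\le\kappa^Je^{4\lambda+1}\le\Delta.
\qedhere
\]
\end{proof}

We now define the matrices which describe $S$ locally. Fix $g\in\Z^2$ and a
linear form $\psi(z)=\psi_1z_1+\psi_2z_2$ with $\psi_1,\psi_2\in[0,2]$. When
$\gcd(g_1,g_2,D)=1$, the lattice
\[
\Gamma_D=\{z\in\Z^2:D\mid g\cdot z\}
\]
has index $D$. For $U\in\cU$, call $(z,U)$ \emph{admissible} if
$\gcd(g_1,g_2,U)=1$, $z\in\Gamma_U\cap[-W,W]^2$, $1<\psi(z)\le2$, and
\begin{equation}\label{good}
\text{no nonzero $y\in\Gamma_U$ has both $|\psi(y)|\le T_1/C$ and
$|\det(z,y)|\le T_1U$.}
\end{equation}
Let $A$ be the matrix with rows $(z,U,c)$ and columns $(z',U',c')$, where
$(z,U)$ and $(z',U')$ are admissible, $c\in\cC_1$ and $c'\in\cC_2$. Its entry
is
\begin{equation}\label{entry}
E\big(\det(z,z')/D-bc+ac'\big)
\end{equation}
if $U=Db$ and $U'=Da$ with $D\in\cD$ and coprime $a,b\in\cB$, and is zero
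otherwise. Here $D=(U,U')$, and $D\mid\det(z,z')$ because $z,z'\in\Gamma_D$.
The definition is symmetric in rows and columns.

Let $A^\flat=A^\flat(\psi,g)$ be the submatrix formed by the rows with
$c\mid g\cdot z$ and $g\not\equiv0\pmod c$, and the columns satisfying the same
conditions with $c',z'$.

Taking $y=z/c$ in \eqref{good} shows that no row has $z\equiv0\pmod c$. So we
may partition the rows of $A$ into \emph{blocks} according to $c$ and the line
spanned by $z$ in $\mathbb F_c^2$, and likewise the columns. Write
$A_{i\bullet}$, $A_{\bullet j}$ and $A_{ij}$ for the restrictions of $A$ to a
row block $i$, to a column block $j$, and to both. The point of this partition
is that $A^\flat$ retains at most one block for each prime.

\begin{lem}\label{blocks}
For all $\psi,g,i,j$,
\[
\|A\|\ll C,\qquad\|A_{i\bullet}\|^2+\|A_{\bullet j}\|^2\ll\Delta C,\qquad
\|A_{ij}\|\ll1.
\]
\end{lem}

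\begin{proof}
We may assume that $\psi\ne0$. Choose a linear form $\nu$ with
$\det(z,z')=\psi(z)\nu(z')-\nu(z)\psi(z')$, and put $\sigma=\nu/\psi$. Then
\[
\det(z,z')=\psi(z)\psi(z')(\sigma(z')-\sigma(z)).
\]
At a nonzero entry $|\det(z,z')|\le4BCD$, and so
$|\sigma(z)-\sigma(z')|\le4BCD$.

For admissible $(z_0,Db)$, consider the parallelogram
\[
\Pi=\{y\in\mathbb R^2:|\psi(y)|\le2,\ |\det(z_0,y)|\le32BCD\}.
\]
It has area $\asymp BCD$, and it contains every $y$ with $1<\psi(y)\le2$ and
$|\sigma(y)-\sigma(z_0)|\le8BCD$. Let $1/Z_1\le1/Z_2$ be its successive minima
for $\Gamma_D$. Minkowski's second theorem, and \eqref{good} applied to $by$
for $y\in\Gamma_D$, give
\begin{equation}\label{minima}
Z_1Z_2\asymp BC,\qquad T_1\ll Z_2\le Z_1\ll BC/T_1.
\end{equation}
In a reduced basis of $\Gamma_D$, the points of $\Pi\cap\Gamma_D$ have
coordinates $j_1\ll Z_1$, $j_2\ll Z_2$. In particular there are $O(BC)$ of
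them.

\smallskip
\emph{The norm of $A$.} Each $U$ is linked to $O(B^2)$ values of $U'$, and
conversely. Fix $U=Db$ and $U'=Da$, and sort rows and columns by placing
$\sigma$ in intervals of length $4BCD$. Only equal or adjacent intervals
interact. Since $B^3L\le T$, it suffices to show that the piece belonging to
one such pair of intervals has norm $O(LBC/T)$.

All $z,z'$ in this piece lie in one set $\Pi\cap\Gamma_D$. For vectors
$\xi,\xi'$, put $\xi_\theta(z)=\sum_c\xi(z,c)e(-\theta bc)$ and
$\xi'_\theta(z')=\sum_{c'}\xi'(z',c')e(\theta ac')$. The bilinear form of the
piece is
\[
\int_0^1\widehat E(\theta)\sum_{z,z'}\xi_\theta(z)\xi'_\theta(z')
e\big(\theta\det(z,z')/D\big)\,d\theta,
\]
where
\[
\widehat E(\theta)=1-\sum_{\omega\in\cF}
\Big(\frac{\sin\pi Y(\theta-\omega)}{Y\sin\pi(\theta-\omega)}\Big)^2.
\]
In coordinates, $\det(z,z')/D=\pm(j_1j_2'-j_2j_1')$. So the matrix of
exponentials is a submatrix of the tensor product of
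$\mathsf M_{\pm\theta}$ and its adjoint, where
$\mathsf M_\theta=(e(\theta jj'))_{j\ll Z_1,\,j'\ll Z_2}$. By Parseval's
identity $\int_0^1\|\xi_\theta\|^2d\theta=\|\xi\|^2$, and similarly for $\xi'$.
The piece therefore has norm at most
$\sup_\theta|\widehat E(\theta)|\,\|\mathsf M_\theta\|^2$.

Choose a reduced fraction $k/q$ with $q\le C/T$ and $|\theta-k/q|\le T/(qC)$.
Bounding $\mathsf M_\theta^*\mathsf M_\theta$ by its row sums gives
\[
\|\mathsf M_\theta\|^2\ll\sum_{j\ll Z_2}
\min\Big(Z_1,\frac1{|\sin\pi j\theta|}\Big)\ll L\Big(\frac{BC}q+Z_1+q\Big).
\]
The points of $\cF$ are $T^{-2}$-separated modulo $1$, so $\widehat E\ll1$.
With \eqref{minima}, this settles the case $q>T$. If $q\le T$, then
$\widehat E(\theta)\ll(YT/C)^2+T^6/Y^2\ll T^{-2}$, and the required bound
follows again.

\smallskip
For the other estimates write $A=A^1-A^0$, corresponding to $E=1_{t=0}-K$. We
use the fact that the squared norm of a matrix is at most its largest absolute
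row sum times its largest absolute column sum.

\smallskip
\emph{The blocks of $A^1$.} An entry of $A^1$ equals $1$ only if
\begin{equation}\label{edge}
\det(z,z')=Uc-U'c'.
\end{equation}
We claim that a row has at most one such entry in each column block. Suppose
that $(z',U',c')$ and $(z'',U'',c')$ are two, arising from the divisors
$b_1,b_2$ of $U$. Modulo $c'$, the vectors $z',z''$ are proportional and
$\det(z,z')\equiv\det(z,z'')\equiv Uc\not\equiv0$. Hence
$z'\equiv z''\pmod{c'}$. The vector $y=b_1b_2(z'-z'')/c'$ lies in $\Gamma_U$,
and
\[
|\psi(y)|\le4B^2/C,\qquad|\det(z,y)|=b_1b_2|U'-U''|\le8B^2U.
\]
By \eqref{good}, $y=0$. Thus $z'=z''$ and $U'=U''$, proving the claim. By
symmetry a column has at most one such entry in each row block, so
$\|A^1_{ij}\|\le1$.

Next fix a row, one of the at most $\Delta$ choices of $b$, and one of the
$O(B)$ choices of $a$. Suppose that \eqref{edge} has a solution $z'$. The map
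$y\mapsto\det(z,y)/D\bmod a$ on $\Gamma_{U'}$ sends $z'$ to the unit $bc$, so
its kernel $\Gamma$ has index $aU'$ in $\Z^2$. Any other solution differs from
$z'$ by a point of $\Gamma$ in the parallelogram $|\psi(y)|\le1$,
$|\det(z,y)|\le U'C$. This has area $\asymp U'C$, and its first minimum is
$\gg T_1/(BC)$, by \eqref{good} applied to $by$. The number of solutions is
therefore
\[
\ll1+BC/T_1+C/a\ll C/B.
\]
As $z'$ determines $c'$, the row sums of $A^1$ are $O(\Delta C)$. Hence
$\|A^1_{i\bullet}\|^2\ll\Delta C$.

\smallskip
\emph{The blocks of $A^0$.} Fix a row. There are $O(B^2)$ choices of $U'$, and
then $O(BC)$ choices of $z'$ giving a nonzero entry. Summing over $c'$ by
\eqref{Kbounds}, the absolute row sum is $O(B^3CT^2)$.

Now fix $U'$ and a column block as well. The relevant $z'$ lie in a lattice of
index $U'c'>BCD$. If $z''$ is one of them, then $\det(z'',z')$ is a multiple of
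this index of size at most $32BCD$, so it takes $O(1)$ values. Two different
$z'$ giving the same value differ by a vector $y\in\Gamma_{U'}$ parallel to
$z''$, and $|\psi(y)|>T_1/C$ by \eqref{good} for $z''$. So there are
$O(C/T_1)$ vectors $z'$. By \eqref{Kbounds}, the absolute row sum within one
column block is $O(B^2T^{-6})$. The same holds with rows and columns
interchanged. Hence $\|A^0_{ij}\|\ll1$ and
$\|A^0_{i\bullet}\|^2\ll B^5CT^{-4}\ll C$.

The bound for $A_{\bullet j}$ follows by symmetry.
\end{proof}

We use the matrix Chernoff inequality \cite[Corollary 5.2]{Tropp} in the
following form. If $X_k$ are finitely many independent positive semidefinite
$d\times d$ matrices with $\|X_k\|\le\varrho$, then
\begin{equation}\label{chernoff}
\mathbb P\Big(\Big\|\sum X_k\Big\|>e^2\Big\|\sum\mathbb EX_k\Big\|
+L\varrho\Big)\le de^{-L}.
\end{equation}

\begin{lem}\label{local}
Let $G\ge M$ and $R=\lfloor L^{1/3}\rfloor$. All but $O(W^{O(1)}4^{-R}G^2)$
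integer vectors $g\in[-G,G]^2$ satisfy $\|A^\flat(\psi,g)\|\le2L\Delta^{1/2}$
for every $\psi$.
\end{lem}

\begin{proof}
First fix $\psi$. The possible indices $(z,U,c)$ form a set of size $W^{O(1)}$.
Whether a given one occurs in $A^\flat$ depends only on $g$ modulo $Uc$, and
$Uc\le W$. The entries \eqref{entry} do not otherwise depend on $g$.

Let $g$ be uniformly random modulo $\operatorname{lcm}(\cU)\prod_{c\in\cC}c$,
and condition on its class modulo $\operatorname{lcm}(\cU)$. This fixes $A$.
The primes of $\cC$ then select their blocks independently, and a given block
belonging to $c$ is selected with probability $(c-1)/c^2\le1/C$.

Let $A'$ consist of the selected columns of $A$. Then $A'A'^{\mathsf T}$ is a
sum over $c'\in\cC_2$ of independent matrices, each zero or of the form
$A_{\bullet j}A_{\bullet j}^{\mathsf T}$, and its expectation has norm at most
$\|A\|^2/C$. The same reasoning applies within each row block. By
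\eqref{chernoff} and Lemma~\ref{blocks}, outside an event of probability
$W^{O(1)}e^{-L}$ we have
\[
\|A'\|^2\ll C+L\Delta C,\qquad\max_i\|A'_{i\bullet}\|^2\ll\Delta+L.
\]
Now select the rows, and apply \eqref{chernoff} to
$(A^\flat)^{\mathsf T}A^\flat$. Outside a further such event,
\[
\|A^\flat\|^2\ll\|A'\|^2/C+L\max_i\|A'_{i\bullet}\|^2\ll L\Delta.
\]
In all cases $\|A^\flat\|\le W^{O(1)}$. Since $W^{O(R)}=\exp(O(L^{7/12}))$, it
follows that
\begin{equation}\label{trace}
\mathbb E\operatorname{tr}\big((A^\flat)^{\mathsf T}A^\flat\big)^R
\le W^{O(1)}(L^2\Delta)^R.
\end{equation}

On expansion, this trace is a sum of $W^{O(R)}$ functions of $g$, each of size
$e^{O(R)}$ and periodic with period at most $W^{2R}$. Its average over
$[-G,G]^2$ thus differs from its expectation by $O(W^{O(R)}/G)$. This is
$o(1)$, as $G\ge e^{L/10}$. So \eqref{trace} holds for that average too, and
Markov's inequality gives the lemma for our fixed $\psi$.

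Finally, the identity $\psi(z)y=\psi(y)z+\det(z,y)(-\psi_2,\psi_1)$ shows that
only $y\in[-3W,3W]^2$ can violate \eqref{good}. Hence the function
$g\mapsto A^\flat(\psi,g)$ depends only on the position of $(\psi_1,\psi_2)$
relative to $O(W^2)$ fixed lines. There are $W^{O(1)}$ such positions, and we
take the union of their exceptional sets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{variance}]
We must prove \eqref{goal}. Form a matrix $\mathcal M$ with rows $(U,c,m,s)$
and columns $(U',c',r,n)$, where $U,U'\in\cU$, $c\in\cC_1$, $c'\in\cC_2$, and
$(cm,s)$, $(c'r,n)$ are good. Attach to these the vectors
\[
P=(Ucm,s),\qquad P'=(U'c'r,n),
\]
and define the entries as for $A$, with $P,P'$ in place of $z,z'$. If $U=Db$
and $U'=Da$, then $\det(P,P')/D-bc+ac'$ is the number $t$ of \eqref{t}. Each
term of $S$ therefore occurs once for each $D\in\cD$, and
\[
|\cD|\,S=f^{\mathsf T}\mathcal Mf',
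\]
where $f$ and $f'$ have entries $\alpha_m\beta_s$ and $\alpha_r\beta_n$. Note
that $\|f\|^2,\|f'\|^2\ll|\cU|Cx$.

At a nonzero entry, the slopes $P_1/P_2$ and $P_1'/P_2'$ differ by at most
$8BCD_0/N^2$. Partition $\mathbb R$ into intervals $I$ of this length. Let
$\mathcal M_I$ consist of the rows with slope in $I$ and the columns with slope
in $I$ or an adjacent interval. Each row belongs to one $\mathcal M_I$, and
each column to three.

For each $I$ containing a row, choose one, and write its vector as $P=dP^*$
with $P^*$ primitive. Since $(cm,s)$ is good, $\gcd(cm,s)\le C$. Hence
$d\le UC$ and $M\le P_1^*\le WM$. Choose $P^{**}\in\Z^2$ with
$\det(P^*,P^{**})=1$ and $0\le P_2^{**}<P_2^*$; then $|P_1^{**}|\le P_1^*$. Put
\[
g=(P_1^*,P_1^{**}),\qquad(\psi_1,\psi_2)=(P_2^*,P_2^{**})/N.
\]
The vector $g$ is primitive. The vector of any row or column of $\mathcal M_I$
can be written as
\[
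\widetilde P=z_1P^*+z_2P^{**}=(g\cdot z,N\psi(z)),\qquad z\in\Z^2.
\]
Here $z_2=\det(P^*,\widetilde P)\ll BCD_0$, and the second coordinate gives
$|z_1|\le2d+|z_2|$. Thus $z\in[-W,W]^2$. This change of basis preserves
determinants and identifies $\Gamma_U$ with the vectors $(Uy_1,y_2)$, so it
turns goodness into \eqref{good}. We conclude that $\mathcal M_I$ is a
submatrix of $A^\flat(\psi,g)$.

A given $g$ arises from $O(N/M)$ intervals. Indeed, $P^*$ determines $I$, while
$P_1^*=g_1\ge M$, $g_2P_2^*\equiv-1\pmod{g_1}$ and $0<P_2^*\le2N$. By
Lemma \ref{local} with $G=WM$, the number of $I$ with
$\|\mathcal M_I\|>2L\Delta^{1/2}$ is $\ll W^{O(1)}4^{-R}MN$. Each of these
contributes at most $W^{O(1)}$ to $f^{\mathsf T}\mathcal Mf'$. Since
$R/\log W\to\infty$, together they contribute $O(x)$. Cauchy's inequality for
the remaining intervals gives
\[
|\cD|\,|S|\ll x+L\Delta^{1/2}|\cU|Cx.
\]
By Lemma \ref{pad}, $S\ll xBC\kappa^{-J/2}L^{5/2}$, which is \eqref{goal}.
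\end{proof}

\end{document}
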